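\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\K}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title[G-quadratic algebras without Koszul filtrations]{G-quadratic algebras without Koszul filtrations over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berghofer, Nicklasson, Thompson, and Westerb\"ack recently found, with the help of a computer, a G-quadratic algebra in twelve variables over $\F_3$ that has no Koszul filtration. We prove that over an arbitrary field such an algebra of embedding dimension $n$ exists if and only if $n\geq 4$. Over every field we also construct a toric ring with a quadratic Gr\"obner basis and no Koszul filtration, which disproves a conjecture of the same authors, and an Artinian G-quadratic algebra with no linear flag, which answers a question of Piontkovski. None of the proofs relies on a computer.
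\end{abstract}
\maketitle

\section{Introduction}
\noindent
A standard graded algebra over a field is Koszul, in the sense of Priddy \cite{Priddy}, when its residue field has a linear free resolution. This resolution is usually infinite, so Koszulness is most often established through a sufficient condition. One such condition is to be G-quadratic, that is, to be defined by a Gr\"obner basis of quadrics in suitable coordinates. Another is to have a Koszul filtration, a notion due to Conca, Trung, and Valla \cite{CTV}. This paper concerns the extent to which the first condition fails to imply the second.

Both conditions hold when the algebra has a Gr\"obner flag \cite{CRV}, and there are algebras with Koszul filtrations that are not G-quadratic; see for instance D'Al\`i \cite{DAli17,DAli25}. Ene, Herzog, and Hibi \cite{EHH} expected that the opposite implication fails too. This was confirmed by Berghofer, Nicklasson, Thompson, and Westerb\"ack \cite[Theorems 1.2 and 6.4]{BNTW}. Their example is a graded M\"obius algebra of embedding dimension $12$ over $\F_3$, and their proof uses exhaustive computations over that field. The same equations define an algebra which does have a Koszul filtration in characteristic $2$, and the remaining fields are left open there. Subsequently, Berghofer \cite{Ber} proved that the pinched Veronese algebra has no Koszul filtration over any field. That algebra, however, is not known to be G-quadratic, and it has no quadratic Gr\"obner basis in its toric coordinates; see \cite{Ber,CDR}. To our knowledge, no G-quadratic example was previously available over any field other than $\F_3$.

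\begin{qst}
Over which fields, and in which embedding dimensions, do G-quadratic algebras without Koszul filtrations exist?
\end{qst}

Our first result is a complete answer.

\begin{thm}\label{thm_A}
Let $\K$ be any field and $n$ a positive integer. There is a G-quadratic $\K$-algebra of embedding dimension $n$ with no Koszul filtration if and only if $n\geq 4$. For $n=4$ one such algebra is
\[
\K[x,y,z,w]/(xy,\ xz,\ yz,\ x^2-yw,\ y^2-zw).
\]
\end{thm}

One might still hope for a positive result when the Gr\"obner basis has a special shape. It is conjectured in \cite[Conjecture 4.5]{BNTW} that a Koszul filtration exists whenever the reduced Gr\"obner basis consists of quadratic binomials whose terms have disjoint support, and that for toric ideals the filtration can be chosen to consist of ideals generated by variables. Our second result, Theorem \ref{thm_toric}, refutes both assertions with a single ring. It also shows that the phenomenon in Theorem \ref{thm_A} occurs among domains.

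\begin{thm}\label{thm_B}
Over every field there is a three-dimensional toric ring whose toric ideal has a quadratic Gr\"obner basis, but which has no Koszul filtration.
\end{thm}

Finally, one can weaken the conclusion and ask only for a linear flag. Ene, Herzog, and Hibi \cite[Theorem 1.1]{EHH} showed that a linear flag exists when there is a quadratic Gr\"obner basis for the degree reverse lexicographic order. Piontkovski \cite[Question 7.1]{Pio} asked whether every G-quadratic algebra has a Koszul flag, which is a special kind of linear flag. Theorem \ref{thm_flag} shows that even the first ideal of such a flag may fail to exist.

\begin{thm}\label{thm_C}
Over every field there is an Artinian G-quadratic algebra in which no nonzero linear form has an annihilator generated by linear forms. This algebra has no linear flag and no Koszul flag.
\end{thm}

Section \ref{sec_prelim} fixes notation. In Section \ref{sec_three} we construct Koszul filtrations for all G-quadratic algebras in at most three variables, and Section \ref{sec_four} completes the proof of Theorem \ref{thm_A}. Theorem \ref{thm_C} is proved in Section \ref{sec_flag}, and Theorem \ref{thm_B} in Section \ref{sec_toric}.

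\section{Preliminaries}\label{sec_prelim}
\noindent
Throughout, $\K$ is an arbitrary field. By an algebra we mean a quotient $R=S/I$, where $S=\K[x_1,\ldots,x_n]$ and $I\subseteq (x_1,\ldots,x_n)^2$ is homogeneous. The number $n$ is the embedding dimension of $R$, and $\m_R$ is its homogeneous maximal ideal. The algebra is \emph{quadratic} if $I$ is generated by quadrics. An ideal is \emph{linear} if it is generated by linear forms; this includes the zero ideal. Angle brackets denote $\K$-linear spans.

\begin{num}[Gr\"obner bases]\label{par_GB}
We write $\init(f)$ and $\init(I)$ for initial monomials and initial ideals, and refer to \cite{Sturmfels} for background. The algebra $R$ is \emph{G-quadratic} if $I$ has a Gr\"obner basis of quadrics for some term order after a linear change of coordinates. A \emph{weight} assigns a nonnegative integer to each variable, and is extended additively to monomials. A list of weights defines a term order: compare monomials first by degree, then by each weight in turn, and finally lexicographically.

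Two consequences of the division algorithm will be used. Ideals $I\subseteq J$ with $\init(I)=\init(J)$ are equal. Also, if $M\subseteq\init(I)$ is a set of monomials, and the monomials outside $(M)$ are linearly independent modulo $I$, then $\init(I)=(M)$.
\end{num}

\begin{num}[Koszul filtrations]\label{par_KF}
A set $\cF$ of ideals of $R$, finite or infinite, is a \emph{Koszul filtration} if the following hold.
\begin{enumerate}
\item[(KF1)] All members of $\cF$ are linear.
\item[(KF2)] $\m_R\in\cF$.
\item[(KF3)] Each nonzero $\fa\in\cF$ properly contains some $\fb\in\cF$ such that $\fa/\fb$ is cyclic and $\fb:\fa\in\cF$.
\end{enumerate}
In (KF3) one necessarily has $\fa=\fb+(\ell)$ for a linear form $\ell$. Hence every $\fa\in\cF$ has a basis $\ell_1,\ldots,\ell_r$ of its linear forms such that
\[
(\ell_1,\ldots,\ell_j)\in\cF\quad\text{and}\quad(\ell_1,\ldots,\ell_{j-1}):\ell_j\in\cF\qquad\text{for }1\leq j\leq r.
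\]
We call the chain of ideals $(\ell_1,\ldots,\ell_j)$ a \emph{flag of $\fa$ in $\cF$}. In particular, every nonzero member of $\cF$ contains a nonzero principal member, and $(\ell)\in\cF$ with $\ell\neq0$ implies $(0):\ell\in\cF$. Following \cite{BNTW}, an ideal is \emph{forbidden} if it lies in no Koszul filtration.

Let $\ell_1,\ldots,\ell_n$ be a basis of $R_1$. The chain of ideals $(\ell_1,\ldots,\ell_j)$ is a \emph{linear flag} \cite{EHH} if each $(\ell_1,\ldots,\ell_{j-1}):\ell_j$ is linear. It is a \emph{Koszul flag} \cite{Pio} if each $(\ell_1,\ldots,\ell_j)$ has a linear free resolution over $R$. In both cases $(0):\ell_1$ is linear, since it is the module of relations of $(\ell_1)$.
\end{num}

\begin{num}[Toric ideals]\label{par_toric}
A \emph{binomial} is a polynomial with at most two terms, and its terms have \emph{disjoint support} if they have no common variable. The \emph{toric ideal} of a ring generated by a list of monomials is the ideal of relations among them. Every reduced Gr\"obner basis of a toric ideal consists of binomials with terms of disjoint support \cite[Corollary 4.4]{Sturmfels}.
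\end{num}

\section{Koszul filtrations in at most three variables}\label{sec_three}
\noindent
We begin with two variables. The next lemma says that quadratic algebras of this size are universally Koszul in the sense of Conca \cite{Conca}. We include the short proof, which works over any field.

\begin{lem}\label{lem_two}
If $R$ is quadratic of embedding dimension at most $2$, then the set of all linear ideals of $R$ is a Koszul filtration.
\end{lem}
\begin{proof}
This is clear for $\K$, $\K[x]$, and $\K[x]/(x^2)$. Let $R=\K[x,y]/I$. Since $R/(y)$ is $\K[x]$ or $\K[x]/(x^2)$, the ideal $(y):\m_R$ is linear. It remains to show that every nonzero linear form has a linear annihilator, and we may take this form to be $y$.

The multiples of $y$ form a subspace of $I_2$ of codimension at most one. Thus $I=(q)+yL$, where $L$ is a linear ideal and $q$ is either zero or a quadric not divisible by $y$. Suppose $fy=gq+yh$ with $h\in L$. Then $q=0$ or $y$ divides $g$, and so $f\in(q)+L$. Hence $I:y=(q)+L$, whose image in $R$ is linear.
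\end{proof}

In three variables it is therefore enough to control the principal ideals.

\begin{lem}\label{lem_criterion}
Let $R$ be quadratic of embedding dimension $3$, and let $\cP$ be a nonempty set of nonzero linear forms. Suppose that for each $\ell\in\cP$ the ideal $(0):\ell$ is linear, and either is zero or meets $\cP$. Then $R$ has a Koszul filtration.
\end{lem}
\begin{proof}
Let $\cF$ consist of $(0)$ and all linear ideals that meet $\cP$. Only (KF3) needs proof. Let $\fa\in\cF$ contain $\ell\in\cP$. If $\fa=(\ell)$, take $\fb=(0)$. Otherwise, apply Lemma \ref{lem_two} to the nonzero ideal $\fa/(\ell)$ of $R/(\ell)$. This gives a linear ideal $\fb$ with $(\ell)\subseteq\fb\subsetneq\fa$ such that $\fa/\fb$ is cyclic and $\fb:\fa$ is linear. Both $\fb$ and $\fb:\fa$ contain $\ell$, so they belong to $\cF$.
\end{proof}

\begin{thm}\label{thm_three}
Every G-quadratic algebra of embedding dimension at most $3$ has a Koszul filtration.
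\end{thm}
\begin{proof}
By Lemma \ref{lem_two} we may assume that $R=\K[x,y,z]/I$, where the reduced Gr\"obner basis $G$ of $I$ is quadratic for a term order with $x>y>z$.

\smallskip\noindent
Case 1: every $g\in G$ with $z\mid\init(g)$ is divisible by $z$.

Let $L=\{g/z \mid g\in G,\ z\text{ divides }g\}$, a set of linear forms. We claim that
\begin{equation}\label{eq_colon}
I:z=I+(L),\qquad\text{and}\qquad I:z^2=I+(L)\ \text{ if } z^2\notin I.
\end{equation}
The argument is that of \cite[Lemma 12.1]{Sturmfels} and \cite[Lemma 3.7]{BNTW}. Let $j=1$, or let $j=2$ and $z^2\notin I$. Clearly $I+(L)\subseteq I:z^j$. For nonzero $f\in I:z^j$, some $\init(g)$ with $g\in G$ divides $z^j\init(f)$. If $z\nmid\init(g)$, then $\init(g)$ divides $\init(f)$. Otherwise $g=z\ell$ with $\ell\in L$, and $\init(\ell)$ divides $z^{j-1}\init(f)$. When $j=2$ we have $\init(\ell)\neq z$, because $z$ is the smallest variable and $z^2\notin I$. So $\init(\ell)$ divides $\init(f)$ for both values of $j$. Thus $I+(L)$ and $I:z^j$ have the same initial ideal, which proves \eqref{eq_colon}.

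In particular, the ideal $J=(0):z$ of $R$ is linear. If $J=(0)$ or $z\in J$, then Lemma \ref{lem_criterion} applies with $\cP=\{z\}$. Otherwise $z^2\notin I$, and \eqref{eq_colon} gives $(z)\cap J=(0)$. Choose a nonzero linear form $\ell\in J$. If $f\ell\in(z)$, then $f\ell\in(z)\cap J=(0)$, and so $(0):\ell=(z):\ell$. This ideal contains $z$, and it is linear by Lemma \ref{lem_two} applied to $R/(z)$. Hence Lemma \ref{lem_criterion} applies with $\cP=\{z,\ell\}$.

\smallskip\noindent
Case 2: some $g\in G$ with $z\mid\init(g)$ is not divisible by $z$.

Since $z^2<yz<y^2$ and $xz<xy<x^2$, we must have $\init(g)=xz$ and
\[
g=x'z+\lambda y^2,\qquad\text{where }x'\in x+\langle y,z\rangle\text{ and }\lambda\neq0.
\]
As $G$ is reduced, $y^2\notin\init(I)$. If $yz\in\init(I)$, then $(y+\mu z)z\in I$ for some $\mu\in\K$. Multiplying $g$ by $y+\mu z$ then gives $(y+\mu z)y^2\in I$, so $y^3\in\init(I)$. This is impossible, because $\init(I)$ is generated in degree two. Similarly, if $z^2\in\init(I)$, then $z^2\in I$ and hence $y^2z\in I$, which is impossible because neither $y^2$ nor $yz$ lies in $\init(I)$.

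Therefore $\init(I)$ contains no monomial in $y$ and $z$, and $\dim R\geq2$. But $g$ is irreducible, so $\K[x,y,z]/(g)$ is a two-dimensional domain. It follows that $I=(g)$. Thus $(0):z=(0)$, and Lemma \ref{lem_criterion} applies with $\cP=\{z\}$.
\end{proof}

\section{An algebra in four variables with no Koszul filtration}\label{sec_four}
\noindent
We now show that Theorem \ref{thm_three} is sharp over every field.

\begin{exam}\label{ex_A}
Let
\[
A=\K[x,y,z,w]/(xy,\ xz,\ yz,\ x^2-yw,\ y^2-zw).
\]
The monomials $w^2,xw,x^2,y^2,z^2$ form a basis of $A_2$. For linear forms $\ell=\alpha x+\beta y+\gamma z+\delta w$ and $\ell'=\alpha' x+\beta' y+\gamma' z+\delta' w$ one has
\begin{equation}\label{eq_product}
\begin{split}
\ell\ell'={}&\delta\delta'\,w^2+(\alpha\delta'+\alpha'\delta)\,xw+(\alpha\alpha'+\beta\delta'+\beta'\delta)\,x^2\\
&+(\beta\beta'+\gamma\delta'+\gamma'\delta)\,y^2+\gamma\gamma'\,z^2.
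\end{split}
\end{equation}
The element $y^2$ is annihilated by $\m_A$. Indeed, $xy^2=zy^2=0$, while $y^3=yzw=0$ and $y^2w=x^2y=0$.
\end{exam}

\begin{lem}\label{lem_AGQ}
The algebra $A$ is G-quadratic.
\end{lem}
\begin{proof}
Use the coordinates $a=y$, $b=x$, $c=x+y+z$, and $d=z+w$, and set
\begin{align*}
g_1&=ab=xy,\\
g_2&=a^2-ac=-xy-yz,\\
g_3&=b^2-bc=-xy-xz,\\
g_4&=ad-bc=-(x^2-yw)-xy-xz+yz,\\
g_5&=c^2+bd-cd=(x^2-yw)+(y^2-zw)+2xy+2xz+yz.
\end{align*}
The right-hand sides show that $g_1,\ldots,g_5$ generate the defining ideal of $A$. Give $a,b,c,d$ the weights $7,4,3,1$. The initial monomials are then $ab,a^2,b^2,ad,c^2$. Four pairs of these are not coprime, and their S-polynomials are
\begin{align*}
ag_1-bg_2&=cg_1, & dg_1-bg_4&=(c-d)g_3+bg_5,\\
bg_1-ag_3&=cg_1, & dg_2-ag_4&=cg_1+dg_3-cg_4-bg_5.
\end{align*}
In each equation, all summands on the right have smaller initial monomials than the monomial that cancels on the left. By Buchberger's criterion, $g_1,\ldots,g_5$ is a Gr\"obner basis.
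\end{proof}

\begin{thm}\label{thm_four}
Over any field, the algebra $A$ has no Koszul filtration.
\end{thm}

As in \cite[Section 6]{BNTW}, the plan is to show that all nonzero principal linear ideals are forbidden.

\begin{lem}\label{lem_ann}
Let $\ell$ be a nonzero linear form such that $(\ell)$ belongs to a Koszul filtration of $A$. Then $\ell\in\langle x,y,z\rangle$, and $(0):\ell$ is generated by those of the variables $x,y,z$ that do not occur in $\ell$.
\end{lem}
\begin{proof}
The ideal $(0):\ell$ is linear and contains $y^2\neq0$, so it contains a nonzero linear form. Consider any nonzero linear form $\ell'$ with $\ell\ell'=0$. If $\delta\neq0$, then the first four coefficients in \eqref{eq_product} give in turn $\delta'=\alpha'=\beta'=\gamma'=0$, a contradiction. So $\delta=0$, and by symmetry $\delta'=0$. For such forms, $\ell\ell'=0$ is equivalent to $\alpha\alpha'=\beta\beta'=\gamma\gamma'=0$.
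\end{proof}

\begin{lem}\label{lem_forbidden}
The ideal $(x,z)$ is forbidden, and so is $(\ell)$ for every nonzero $\ell\in\langle y,z\rangle$.
\end{lem}
\begin{proof}
We have $zw^2=y^2w=0$, and $w^2\notin(x,y,z)$ because $A/(x,y,z)=\K[w]$. Thus $(0):z\neq(x,y)$, and $(z)$ is forbidden by Lemma \ref{lem_ann}.

Suppose that $(x,z)$ belongs to a Koszul filtration. A flag of $(x,z)$ in the filtration begins with $(\ell)$ for some $\ell=\alpha x+\gamma z$, and $\alpha\neq0$ since $(z)$ is forbidden. Hence the ideal $(\ell):(x,z)=(\ell):z$ is linear. It contains $w^2$, so it contains a linear form $m$ in which $w$ occurs. Write $zm=\ell\ell'$ with $\ell'\in A_1$, and use \eqref{eq_product}. In $zm$ the coefficient of $xw$ is zero and that of $y^2$ is nonzero. In $\ell\ell'$ these coefficients are $\alpha\delta'$ and $\gamma\delta'$. As $\alpha\neq0$, this is a contradiction, and $(x,z)$ is forbidden.

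If $(y)$ belonged to a Koszul filtration, then so would $(0):y$, which would equal $(x,z)$ by Lemma \ref{lem_ann}. So $(y)$ is forbidden. Finally, let $\ell=\beta y+\gamma z$ with $\beta\gamma\neq0$. The element $y^2$ annihilates $\ell$ and does not lie in $xA_1=\langle x^2,xw\rangle$. Hence $(0):\ell\neq(x)$, and $(\ell)$ is forbidden by Lemma \ref{lem_ann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_four}]
Suppose that $\cF$ is a Koszul filtration of $A$, and choose a nonzero linear form $\ell$ with $(\ell)\in\cF$. By Lemmas \ref{lem_ann} and \ref{lem_forbidden}, the variable $x$ occurs in $\ell$. Hence $(0):\ell$ is a nonzero member of $\cF$ contained in $(y,z)$. It contains a nonzero principal member of $\cF$, which contradicts Lemma \ref{lem_forbidden}.
\end{proof}

To increase the embedding dimension we adjoin a variable lying in the socle.

\begin{lem}\label{lem_extend}
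Let $R$ be a G-quadratic algebra with no Koszul filtration. Then $R'=R[s]/(s\m_R,s^2)$ is also G-quadratic and has no Koszul filtration.
\end{lem}
\begin{proof}
Add $s^2$ and the products of $s$ with the other variables to a quadratic Gr\"obner basis for $R$. The result is a Gr\"obner basis, as each new S-polynomial is a multiple of $s$ of degree at least three, and so reduces to zero.

Let $\pi\colon R'\to R$ be the projection, whose kernel is $\K s$. We show that if $\cF$ is a Koszul filtration of $R'$, then $\{\pi(\fa)\mid\fa\in\cF\}$ is one of $R$. Only (KF3) needs proof. Let $\fa\in\cF$ with $\pi(\fa)\neq(0)$. In a flag of $\fa$ in $\cF$, take the last step $\fb\subset\fb+(\ell)$ at which the image under $\pi$ grows. Then $\pi(\fa)=\pi(\fb)+(\pi(\ell))$, and both $\fb$ and $\fb:\ell$ belong to $\cF$. The ideal $\pi(\fb):\pi(\ell)$ is proper, and $\pi$ is bijective in degrees at least two. Therefore $\pi(\fb):\pi(\ell)=\pi(\fb:\ell)$, as required.
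\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
For $n\leq3$ use Theorem \ref{thm_three}. For $n=4$ use Lemma \ref{lem_AGQ} and Theorem \ref{thm_four}. For $n>4$ apply Lemma \ref{lem_extend} repeatedly.
\end{proof}

\section{A G-quadratic algebra with no linear flag}\label{sec_flag}
\noindent
In this section the obstruction is a dimension count. Every linear form annihilates all of $R_2$, but it annihilates too few linear forms to generate $R_2$.

\begin{exam}\label{ex_C}
Let $C=\K[x_1,\ldots,x_{11},y_1,\ldots,y_{11}]/(G)$, where $G$ consists of the following elements, for $1\leq i\leq j\leq11$:
\begin{alignat*}{3}
&x_ix_j, &\qquad& y_iy_j &\qquad&\text{if }j-i\leq2,\\
&x_ix_j-x_{j-1}y_{i+1}, && y_iy_j-x_{i+1}y_{j-1} &&\text{if }j-i\geq3.
\end{alignat*}
Give $x_i$ and $y_i$ the weight $i^2$. The initial monomials of the elements of $G$ are the monomials $x_ix_j$ and $y_iy_j$, each occurring once. They span $\init((G))$ in degree two, and every cubic monomial is divisible by one of them. Hence $G$ is a reduced Gr\"obner basis of quadratic binomials, and their terms have disjoint support. Moreover $C_3=0$, and the $121$ monomials $x_iy_j$ form a basis of $C_2$.
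\end{exam}

\begin{thm}\label{thm_flag}
For every nonzero $\ell\in C_1$, the ideal $(0):\ell$ is not linear. Consequently, $C$ has no linear flag, no Koszul flag, and no Koszul filtration.
\end{thm}
\begin{proof}
The algebra $C$ has a second grading, in which $V_i=\langle x_i,y_i\rangle$ has degree $i$. Consider nonzero elements $v=\alpha x_i+\beta y_i$ and $v'=\alpha'x_j+\beta'y_j$. If $j-i\geq3$, then
\[
vv'=\alpha\alpha'\,x_{j-1}y_{i+1}+\alpha\beta'\,x_iy_j+\beta\alpha'\,x_jy_i+\beta\beta'\,x_{i+1}y_{j-1}.
\]
The four monomials are distinct, so $vv'\neq0$. By symmetry, multiplication by $v$ is injective on $V_j$ whenever $|i-j|\geq3$. If $|i-j|\leq2$, then $vx_j=\beta x_jy_i$ and $vy_j=\alpha x_iy_j$ are not both zero, so the kernel of $v$ on $V_j$ has dimension at most one. Thus $\dim_\K((0):v)_1\leq5$.

Now let $v$ be the top component of $\ell$ in the second grading. If $\ell\ell'=0$, then $v$ annihilates the top component of $\ell'$. The top components of the elements of a subspace of $C_1$ span a space of the same dimension, so $\dim_\K((0):\ell)_1\leq5$. The linear forms in $(0):\ell$ therefore generate a subspace of $C_2$ of dimension at most $5\cdot22=110$. But $(0):\ell$ contains all of $C_2$, which has dimension $121$. Hence $(0):\ell$ is not linear. The last assertion follows from \ref{par_KF}.
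\end{proof}

\section{A toric ring with no Koszul filtration}\label{sec_toric}
\noindent
In a domain every principal linear ideal has zero annihilator, so the obstruction must come from a later step of a flag. We study ideals generated by two linear forms, following the approach of Berghofer \cite{Ber} to the pinched Veronese. The description \eqref{eq_N} of colon ideals, the use of a missing monomial to exclude regular sequences, and the passage from a colon ideal to a pair of its generators all appear in that paper. The task here is to make these obstructions compatible with a quadratic Gr\"obner basis.

\begin{exam}\label{ex_T}
Set
\begin{align*}
E&=\{0,2,4,5,6,8,9,10,11,12,13,16\},\\
B&=\{2e\mid e\in E\}\cup\{7\}=\{0,4,7,8,10,12,16,18,20,22,24,26,32\},
\end{align*}
and let
\[
T=\K\big[\,ut^i\ (0\leq i\leq6),\ \ vt^b\ (b\in B)\,\big]\subset\K[t,u,v].
\]
This is a toric ring of dimension $3$ and embedding dimension $20$, graded by total degree in $u$ and $v$. We present it as $T=S/I$, where $S$ has variables $w_0,\ldots,w_6$, $y$, and $x_e$ for $e\in E$, with
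\[
w_i\mapsto ut^i,\qquad x_e\mapsto vt^{2e},\qquad y\mapsto vt^7.
\]
\end{exam}

\begin{thm}\label{thm_toric}
Over any field, the toric ideal $I$ has a quadratic Gr\"obner basis, and $T$ has no Koszul filtration.
\end{thm}

By \ref{par_toric}, this disproves both parts of \cite[Conjecture 4.5]{BNTW}. We construct the Gr\"obner basis first. Order the monomials of $S$ by the following four weights, in turn. Variables that are not mentioned have weight zero.
\begin{enumerate}
\item[(W1)] The variable $y$ has weight $1$.
\item[(W2)] The variable $w_i$ has weight $i$.
\item[(W3)] The variable $x_e$ has weight $|e-4|+|e-10|$.
\item[(W4)] The variable $w_i$ has weight $i(6-i)$. The variables $x_2,x_6,x_8,x_9,x_{11},x_{13}$ have weight $2$, while $x_{12}$ has weight $3$ and $x_5$ has weight $5$.
\end{enumerate}
The \emph{index sum} of $x_{e_1}\cdots x_{e_r}$ is $e_1+\cdots+e_r$, and similarly for monomials in the $w_i$. Call a monomial in the $x_e$ \emph{normal} if it has one of the following forms, with $a,b\geq0$:
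\begin{enumerate}
\item[(i)] $x_0^ax_4^b\,\theta$, where $\theta\in\{1,\,x_5,\,x_2,\,x_2x_5\}$;
\item[(ii)] $x_4^ax_5x_6$;
\item[(iii)] $x_4^ax_{10}^b\,\theta$, where $\theta\in\{1,\,x_6x_9,\,x_6,\,x_8x_9,\,x_8,\,x_9\}$;
\item[(iv)] $x_{10}^ax_{16}^b\,\theta$, where $\theta\in\{1,\,x_{11},\,x_{12},\,x_{13},\,x_{11}x_{13},\,x_{12}x_{13}\}$.
\end{enumerate}
We will also use that
\begin{equation}\label{eq_sumset}
E+E=\{0,1,\ldots,32\}\setminus\{1,3,30,31\}.
\end{equation}

\begin{lem}\label{lem_normal}
The following hold.
\begin{enumerate}
\item[(a)] A normal monomial is determined by its degree and its index sum.
\item[(b)] A monomial in the $x_e$ is normal if all its quadratic divisors are normal.
\item[(c)] Every quadratic monomial in the $x_e$ that is not normal lies in $\init(I)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $r$ be the degree and $\sigma$ the index sum. In (i), (iii), and (iv), the choices of $\theta$ are listed according to the residue of $\sigma$ modulo $4$, of $\sigma-4r$ modulo $6$, and of $\sigma-10r$ modulo $6$, respectively. So within each type, $r$ and $\sigma$ determine $\theta$, and then $a$ and $b$. In type (i) we have $\sigma\leq4r+1$, and in type (ii) we have $\sigma=4r+3$. In type (iii) we have $4r\leq\sigma\leq10r$ and $\sigma\notin\{4r+1,4r+3\}$, and in type (iv) we have $\sigma\geq10r$. Thus different types can share only the index sums $4r$ and $10r$, and there the monomials are $x_4^r$ and $x_{10}^r$, respectively.

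(b) The normal monomials are exactly those in which no variable other than $x_0,x_4,x_{10},x_{16}$ is repeated, and whose indices lie in one of the sets
\begin{gather*}
\{0,2,4,5\},\quad\{4,5,6\},\quad\{4,6,9,10\},\quad\{4,8,9,10\},\\
\{10,11,13,16\},\quad\{10,12,13,16\}.
\end{gather*}
Let $X\subseteq E$ be such that any two of its elements lie together in one of these six sets. If $X$ contains $0$ or $2$, it is contained in the first set. If $X$ meets $\{11,12,13,16\}$, it is contained in one of the last two. Otherwise $X$ is contained in the second set when $5\in X$, and in the third or fourth when $5\notin X$. This proves (b).

(c) Call $x_ix_j$ \emph{short} if $i$ and $j$ lie together in one of the intervals $[0,4]$, $[4,10]$, $[10,16]$. The function in (W3) is convex, and these are the intervals on which it is affine. Hence a short monomial is smaller than every monomial $x_ix_j$ with the same index sum that is not short, and short monomials with the same index sum tie in (W1)--(W3).

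The index sums of the short monomials are the elements of \eqref{eq_sumset} other than $5$ and $7$. The sums $5$ and $7$ are attained only by the normal monomials $x_0x_5$ and $x_2x_5$. So if $x_ix_j$ is neither normal nor short, then it is congruent modulo $I$ to a smaller monomial. The short monomials that are not normal are the first terms of the following elements of $I$:
\begin{gather*}
x_2^2-x_0x_4,\quad x_5^2-x_4x_6,\quad x_6^2-x_4x_8,\quad x_5x_8-x_4x_9,\quad x_5x_9-x_4x_{10},\\
x_6x_8-x_4x_{10},\quad x_5x_{10}-x_6x_9,\quad x_8^2-x_6x_{10},\quad x_9^2-x_8x_{10},\\
x_{11}^2-x_{10}x_{12},\quad x_{11}x_{12}-x_{10}x_{13},\quad x_{12}^2-x_{11}x_{13},\quad x_{13}^2-x_{10}x_{16}.
\end{gather*}
In each of them the first term is the larger one by (W4).
\end{proof}

\begin{lem}\label{lem_TGB}
The ideal $\init(I)$ is generated by quadratic monomials.
\end{lem}
\begin{proof}
For $e\in E\setminus\{16\}$, let $\gamma_e$ be the distance from $e$ to the next element of $E$. Thus $\gamma_0=\gamma_2=\gamma_6=2$ and $\gamma_{13}=3$, and $\gamma_e=1$ in all other cases. Let $M$ consist of the quadratic monomials in the $x_e$ that are not normal, together with the first terms of the following elements of $I$:
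\begin{alignat*}{2}
&y^2-x_2x_5,\qquad w_0y-w_3x_2, &&\\
&w_iy-w_{i-1}x_4 &&\text{for }1\leq i\leq6,\\
&w_ix_e-w_{i-2\gamma_e}x_{e+\gamma_e} &\qquad&\text{for }e\neq16\text{ and }2\gamma_e\leq i\leq6,\\
&w_iw_j-w_{i-1}w_{j+1} &&\text{for }1\leq i\leq j\leq5.
\end{alignat*}
These first terms are the initial monomials, by (W1) in the first two lines, by (W2) in the third, and by (W4) in the fourth. With Lemma \ref{lem_normal}(c) this gives $M\subseteq\init(I)$. By \ref{par_GB}, it now suffices to show that a monomial outside $(M)$ is determined by its image $u^av^rt^\tau$.

Suppose that $a=0$. By Lemma \ref{lem_normal}(b), the monomial is $\mu$ or $y\mu$ with $\mu$ normal. The parity of $\tau$ decides which, and Lemma \ref{lem_normal}(a) then determines $\mu$.

Suppose that $a\geq1$. Then $y$ does not occur, and the monomial is $\nu\mu$. Here $\mu$ is normal of degree $r$, and $\nu$ is a monomial of degree $a$ in the $w_i$ with at most one factor from $w_1,\ldots,w_5$. Let $\sigma$ and $\rho$ be the index sums of $\mu$ and $\nu$, so that $\tau=2\sigma+\rho$. Since $\mu$ is determined by $(r,\sigma)$ and $\nu$ by $(a,\rho)$, it is enough to prove the following claim: $\sigma$ is the largest integer not exceeding $\tau/2$ that is a sum of $r$ elements of $E$.

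The claim is clear if $\mu=x_{16}^r$. Otherwise, let $\gamma$ be the least $\gamma_e$ among the variables $x_e\neq x_{16}$ dividing $\mu$. Every $w_i$ dividing $\nu$ has $i<2\gamma\leq6$. Hence $\nu=w_0^{a-1}w_\rho$ with $\rho<2\gamma$, and so $\tau/2<\sigma+\gamma$. It remains to see that no integer strictly between $\sigma$ and $\sigma+\gamma$ is a sum of $r$ elements of $E$. For $\gamma=1$ there is nothing to check. If $\gamma>1$, then $\mu$ involves only $x_0,x_2,x_6,x_{13},x_{16}$, so it is one of
\[
x_0^r,\qquad x_0^{r-1}x_2,\qquad x_6,\qquad x_{13}x_{16}^{r-1}.
\]
The integers in question are $1$ in the first case, $3$ in the second, $7$ in the third (where $r=1$), and $16r-2$ and $16r-1$ in the fourth. None of them is a sum of $r$ elements of $E$.
\end{proof}

We turn to Koszul filtrations. The ring $T$ is bigraded by the degrees in $u$ and $v$. Write $U_j$ for the space of polynomials in $t$ of degree at most $j$, which is zero for $j<0$, and set $V=\langle t^b\mid b\in B\rangle$. Since consecutive elements of $B$ differ by at most $6$, we have
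\begin{equation}\label{eq_pieces}
T_{a,0}=U_{6a}\,u^a,\qquad T_{0,1}=V\,v,\qquad T_{1,1}=U_{38}\,uv.
\end{equation}

Let $\ell,\ell'\in T_1$ be linearly independent over $\K$, and write $\ell'/\ell=P/Q$ with $P,Q\in\K[t,u,v]$ coprime. Then $P$ and $Q$ are homogeneous in $u,v$ of the same degree, which is $0$ if $\ell'/\ell\in\K(t)$ and $1$ otherwise. An equation $f\ell'=f'\ell$ holds exactly when $f=gQ$ and $f'=gP$ for a polynomial $g$. Thus, as in \cite[Lemma 2.1]{Ber},
\begin{equation}\label{eq_N}
(\ell):\ell'=QN,\qquad\text{where }N=\{g\in\K[t,u,v]\mid gP\in T\text{ and }gQ\in T\}.
\end{equation}

\begin{lem}\label{lem_hole}
For any $\K$-linearly independent $\ell,\ell'\in T_1$ one has $(\ell):\ell'\neq(\ell)$.
\end{lem}
\begin{proof}
Let $\eta=v^2t^{21}$. The only way to write $21$ as a sum of two elements of $B$ would be $7+14$, and $14\notin B$. Hence $\eta\notin T$. On the other hand, $\eta T_1\subseteq T$, because
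\[
\eta\cdot vt^{2e}=vt^7\cdot v^2t^{2(e+7)},\qquad
\eta\cdot ut^i=vt^7\cdot uvt^{14+i},\qquad
\eta\cdot vt^7=v\cdot vt^8\cdot vt^{20}.
\]
The first product lies in $T$ by \eqref{eq_sumset}, and the second by \eqref{eq_pieces}. Now $\ell\eta\in T$ and $(\ell\eta)\ell'=\ell(\eta\ell')\in(\ell)$, whereas $\ell\eta\notin(\ell)$.
\end{proof}

\begin{lem}\label{lem_pencil}
If $\ell,\ell'\in T_1$ are $\K$-linearly independent and $\ell'/\ell\in\K(t)$, then $(\ell):\ell'$ is not linear.
\end{lem}
\begin{proof}
Here $P,Q\in\K[t]$, so the $T$-module $N$ in \eqref{eq_N} is bigraded. Suppose that $(\ell):\ell'$ is linear. Then $N$ is generated by $N_{1,0}$ and $N_{0,1}$. The module $N$ depends only on the two-dimensional space $\langle P,Q\rangle$, so we may change basis and assume that $c=\deg P>\deg Q$. By \eqref{eq_pieces},
\[
N_{a,0}=U_{6a-c}\,u^a,\qquad N_{1,1}=U_{38-c}\,uv,\qquad N_{0,1}=D\,v,
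\]
where $D=\{g\in\K[t]\mid gP,\,gQ\in V\}$. Since $N_{a,0}\neq0$ for large $a$, we must have $N_{1,0}\neq0$. Thus $1\leq c\leq6$.

\smallskip\noindent
Case 1: $c=1$.

In this case $\langle P,Q\rangle=\langle1,t\rangle$. The only consecutive integers in $B$ are $7$ and $8$, so $D=\langle t^7\rangle$. As $10=0+10$ and $11=4+7$ are sums of two elements of $B$, we have $v^2t^{10}\in N_{0,2}$. But $3\notin B$, so $v^2t^{10}\notin T_{0,1}N_{0,1}$. This is a contradiction.

\smallskip\noindent
Case 2: $2\leq c\leq6$.

In bidegree $(1,1)$, our assumption says that
\begin{equation}\label{eq_mixed}
U_{38-c}=U_{6-c}V+U_6D.
\end{equation}
The two largest elements of $B$ are $26$ and $32$. So every exponent occurring in $U_{6-c}V$ is at most $32-c$ or at least $32$, and $t^{33-c}$ does not occur there. By \eqref{eq_mixed}, some $g\in D$ has degree at least $27-c$. Then $gP\in V$ has degree at least $27$, hence exactly $32$. The polynomial $gQ\in V$ has smaller degree, hence degree at most $26$. It follows that $c-\deg Q\geq6$, so $c=6$ and $Q$ is constant. We may therefore assume that $Q=1$ and $P(0)=0$.

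Now $D\subseteq V$, and \eqref{eq_mixed} reads $U_{32}=V+U_6D$. The monomial $t$ does not occur in $V$, so some $h\in D$ is not divisible by $t^2$. Modulo $t^7$ the space $V$ is spanned by $1$ and $t^4$. Since $h$ and $hP$ belong to $V$, we get
\[
h\equiv\alpha+\beta t^4\quad\text{and}\quad hP\equiv\lambda t^4\pmod{t^7},\qquad\text{with }\alpha\neq0.
\]
Hence $P\equiv\alpha^{-1}\lambda t^4$ modulo $t^7$, which contradicts $\deg P=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_toric}]
The first assertion is Lemma \ref{lem_TGB}. Suppose that $\cF$ is a Koszul filtration of $T$. A flag of $\m_T$ in $\cF$ begins with $(\ell)\subset(\ell,\ell')$, and $\fc=(\ell):\ell'$ belongs to $\cF$. By Lemma \ref{lem_pencil} we have $\ell'/\ell\notin\K(t)$. Thus the polynomial $Q$ in \eqref{eq_N} has degree one in $u,v$, and every linear form in $\fc$ is of the form $gQ$ with $g\in\K[t]$.

The ideal $\fc$ is linear, and it properly contains $(\ell)$ by Lemma \ref{lem_hole}. So it has at least two minimal generators. A flag of $\fc$ in $\cF$ therefore begins with $(m)\subset(m,m')$, where $m,m'\in\fc$ are linearly independent linear forms and $(m):m'\in\cF$. But $m'/m\in\K(t)$, which contradicts Lemma \ref{lem_pencil}.
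\end{proof}

Two questions are not settled here. The first, from \cite{BNTW}, is whether the particular M\"obius algebra studied there has a Koszul filtration over some field of characteristic other than $2$. The second arises because the proof of Theorem \ref{thm_toric} depends on the missing monomial $\eta$, and so on the failure of normality: does every normal toric ring with a quadratic Gr\"obner basis have a Koszul filtration?

\end{document}
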